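# A look-ahead proof of the spanning tree theorem for Flood-It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Scott proved that the number of moves needed to flood a connected coloured graph with a given colour equals the minimum of that number over its spanning trees. We give a self-contained proof of about a page. For the harder inequality, an explicit rule turns any winning play on a spanning subgraph into a winning play on the whole graph. The new play uses the same vertices in the same order, and one invariant shows that it wins.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with a colouring $\omega\colon V\to C$, not necessarily proper. An edge is *monochromatic* if its ends have the same colour. A *region* is a monochromatic component, that is, a maximal connected set of vertices of one colour.

A *move* $(v,c)$ recolours the region containing $v$ with the colour $c\in C$. As in [1], the region may already have colour $c$, and we still say that the move recolours it. Such idle moves can be deleted, so allowing them changes no minimum. A *play* is a sequence of moves starting from $\omega$. It *floods $G$ with $d$* if every vertex ends with colour $d$. Let $m(G,\omega,d)$ be the least length of such a play.

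**Theorem** (Meeks and Scott [1, Theorem 3.1]). *For every connected graph $G$, every colouring $\omega\colon V\to C$ and every $d\in C$,*
$$m(G,\omega,d)=\min\{\,m(T,\omega,d): T\text{ is a spanning tree of }G\,\}.$$

The difficulty lies in the inequality "$\le$". A move on $G$ may recolour more vertices than the same move on $T$, and this can spoil later moves.

### Previous proofs

Meeks and Scott use five lemmas, each with its own induction [1, Lemmas 3.2–3.6]. Both inequalities rest on a subadditivity lemma for trees, proved by a case analysis of how two plays interfere. The harder inequality also uses an edge-exchange lemma and a contraction argument.

A more recent route goes through an auxiliary problem. Rosenke and Scheibner [2, Theorem 6] proved that a colouring can be painted with $s$ successive strokes, each overwriting a connected set with one colour, if and only if it can be flooded in $s-1$ moves. They first normalise the painting so that every stroke after the first can be undone by a legal move [2, Lemma 5].

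Zhou [3, Section 4.1] gives a version of this argument that is written for grids but works for all connected graphs. It applies three stroke-enlarging operations until none is possible, arranges the strokes in a rooted tree, proves a constraint relating the edges of the graph to that tree, and then reverses the strokes.

A painting remains valid when edges are added, so the painting argument yields "$\le$" once one keeps track of the colour of the first stroke. I have not seen this deduction written down, but I count it as known.

### What is new

The contribution is a direct proof of "$\le$" by the look-ahead rule in Lemma 2. Unlike the proof in [1], it does not split plays, exchange edges or contract the graph. Unlike the painting route, it needs no auxiliary problem and no normal form. The given play is recorded once, and the record is never modified. The other inequality is proved by growing a forest, without subadditivity.

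The proof also gives more than the theorem, since both directions preserve the sequence of vertices played.

Two ingredients have precedents. Our record of a play, read backwards, is a painting in the sense of [2]. The forest construction is Kruskal's algorithm [4], with each edge weighted by the time at which it becomes monochromatic. The comparison with [2] is based on the statements and outline in its Section 3, not on its deferred proofs. No result from any reference is used in the proof.

## 2. The proof

A move recolours both ends of a monochromatic edge or neither. Hence, in any play:

$(\ast)$ *A monochromatic edge stays monochromatic. In particular, a region that meets an earlier region contains it.*

**Lemma 1.** *A play that floods $G$ with $d$ also floods some spanning tree of $G$ with $d$.*

*Proof.* Let $\omega=\omega_0,\omega_1,\dots,\omega_k$ be the successive colourings. Let $G_i$ be the spanning subgraph of $G$ formed by the edges that are monochromatic under $\omega_i$. By $(\ast)$,
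$$G_0\subseteq G_1\subseteq\dots\subseteq G_k=G.$$
Choose a maximal spanning forest $F_0$ of $G_0$, extend it to a maximal spanning forest $F_1$ of $G_1$, and so on. Then $T=F_k$ is a spanning tree of $G$.

Each region of $G$ under $\omega_i$ is connected in $F_i\subseteq T$, so $T$ and $G$ have the same regions under $\omega_i$. Therefore each move in turn has the same effect on $T$ as on $G$. $\square$

**Lemma 2.** *Let $H$ be a connected spanning subgraph of $G$. If $H$ can be flooded with $d$ by $k$ moves, played at $v_1,\dots,v_k$ in this order, then so can $G$.*

*Proof.* In the play on $H$, let $X_i$ be the region recoloured by move $i$, and let $c_i$ be its colour just **before** that move. Put $X_{k+1}=V$ and $c_{k+1}=d$. Play on $G$ as follows, for $i=1,\dots,k$.

> **Look-ahead rule.** Let $K_i$ be the current region of $G$ containing $v_i$. Give it the colour $c_\ell$, where $\ell>i$ is least such that $X_\ell$ meets $K_i$.

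Such an $\ell$ exists because $X_{k+1}=V$. The lemma is the case $j=k+1$ of the following claim.

> **Claim.** For $1\le j\le k+1$, after $j-1$ moves on $G$, every vertex of $X_j$ has colour $c_j$.

We use induction on $j$. For each $i<j$, the set $X_i$ contains $v_i$ and is connected in $H$, hence in $G$. By the induction hypothesis it has a single colour just before move $i$ on $G$. Thus
$$X_i\subseteq K_i\qquad\text{for all } i<j. \tag{1}$$
Now let $x\in X_j$.

Suppose $x$ lies in none of $K_1,\dots,K_{j-1}$. By (1), it lies in none of $X_1,\dots,X_{j-1}$. So after $j-1$ moves it still has its initial colour in both plays, and in the play on $H$ that colour is $c_j$.

Otherwise, take the largest $i<j$ with $x\in K_i$. Then $x$ still has the colour $c_\ell$ that the rule gave it at move $i$. Since $x\in X_j\cap K_i$, we have $i<\ell\le j$. If $\ell<j$, then by (1) the region $K_\ell\supseteq X_\ell$ meets $K_i$. By $(\ast)$ it contains $K_i$, and hence $x$, contradicting the choice of $i$. So $\ell=j$, and $x$ has colour $c_j$. $\square$

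*Proof of the Theorem.* Lemma 1, applied to a shortest play on $G$, gives a spanning tree $T$ with $m(T,\omega,d)\le m(G,\omega,d)$. Lemma 2 gives $m(G,\omega,d)\le m(T,\omega,d)$ for every spanning tree $T$. $\blacksquare$

## 3. An example and some by-products

Nothing in this section is needed for the theorem.

### An example

Let $H$ be the path $pqrs$, and let $G$ be the 4-cycle obtained by adding the edge $sp$. Write colourings as words, and take $\omega=1231$ and $d=2$.

| Play | Moves | Colourings |
|---|---|---|
| On $H$ | $(p,2),(r,1),(s,2)$ | $1231\to2231\to2211\to2222$ |
| Copied to $G$ | $(p,2),(r,1),(s,2)$ | $1231\to2232\to2212\to2212$ |
| Look-ahead on $G$ | $(p,1),(r,1),(s,2)$ | $1231\to1231\to1211\to2222$ |

The pairs $(X_i,c_i)$ are $(\{p\},1)$, $(\{r\},3)$, $(\{r,s\},1)$ and $(V,2)$. Copying fails because the first move also recolours $s$. The rule sees that $K_1=\{p,s\}$ is next needed at move 3, in colour 1, and keeps that colour.

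### Restricted and weighted games

By Lemmas 1 and 2, $G$ can be flooded with $d$ by moves at $v_1,\dots,v_k$, in this order, if and only if some spanning tree can. So the theorem also holds when all moves must be played at a fixed root, or within a prescribed nonempty set of vertices. It likewise holds for minimum total cost when a move at $v$ has cost $w(v)\ge0$.

### Other known results from the same rule

The proof of Lemma 2 uses very little about the play on $H$.

**Proposition.** *Let $X_1,\dots,X_{k+1}$ be nonempty connected vertex sets of $G$, all contained in $X_{k+1}$, and let $c_1,\dots,c_{k+1}\in C$. Suppose that $\omega(x)=c_j$ whenever $X_j$ is the first set containing $x$. Then some play of $k$ moves on $G$ gives all of $X_{k+1}$ the colour $c_{k+1}$.*

*Proof.* Choose any $v_i\in X_i$ and follow the look-ahead rule, which is well defined because $v_i\in K_i\cap X_{k+1}$. The proof of the Claim is unchanged, except that in its first case $\omega(x)=c_j$ now holds by hypothesis. $\square$

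Call the list $(X_1,c_1),\dots,(X_k,c_k)$ from the proof of Lemma 2 the *record* of a play. Three known results follow.

1. **Subgraphs** [1, Corollary 3.10]. *If $H$ is any connected subgraph of $G$, then $m(H,\omega|_H,d)$ moves on $G$ suffice to give $V(H)$ colour $d$.* Apply the Proposition to the record of a shortest play on $H$, followed by $(V(H),d)$.

2. **Subadditivity** [1, Lemma 3.2 and Corollaries 3.7, 3.8]. *If $V=A\cup B$, where $G[A]$ and $G[B]$ are connected and may overlap, then*
$$m(G,\omega,d)\le m(G[A],\omega|_A,d)+m(G[B],\omega|_B,d).$$
Concatenate the records of shortest plays on $G[A]$ and $G[B]$, and append $(V,d)$. If a vertex $x$ occurs in either record, its first occurrence carries the colour $\omega(x)$. If it occurs in neither, then $\omega(x)=d$. So the Proposition applies.

3. **Painting** [2, Theorem 6]. *On a connected graph, $\omega$ can be painted in $s$ strokes if and only if it can be flooded, with some colour, in $s-1$ moves.* Given a painting, enlarge its first stroke to $V$. This does not change the result, since every added vertex is painted later. Now apply the Proposition to the strokes in reverse order. Conversely, take the record of a play that floods $G$ with $d$ and append $(V,d)$. Read backwards, this list paints $\omega$.
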